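# Selection Rules for the Branch Processes of Spiral Waves in Excitable Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The core of a spiral wave is a zero of a two-component concentration field. Cores are generated, annihilated, split or merged at branch points. We determine exactly which of these processes occur in a two-variable reaction-diffusion system with analytic kinetics, when the core concentrations are not a rest state. A list of incoming and outgoing nonzero charges occurs in a smooth local solution if and only if three rules hold: the total charge is conserved, no charge exceeds two in absolute value, and the total charge does not exceed two in absolute value if a doubly charged core takes part. It occurs in an analytic solution if and only if, in addition, the number of doubly charged cores taking part is even. The number of world-line directions at a branch point is unbounded.

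## I. Introduction

Spiral waves are observed in the Belousov-Zhabotinskii reaction [1], in heart tissue [2] and on catalytic surfaces [3], and they may have several arms [4]. Their centers are phase singularities [5], each carrying an integer topological charge. The number of these singularities changes when their world lines meet, so it is natural to ask which meetings are possible.

Duan's topological current theory describes such meetings through the zeros of a planar vector field [6,7]. Ren, Zhu and Mo [8] applied it to spiral waves. They found generation and annihilation at limit points, and encounters, splittings and mergers at bifurcation points. They also stated two restrictions: charge is conserved, and the world lines have at most four directions at a bifurcation point. Their analysis does not use the reaction-diffusion equation, so it cannot tell whether a listed process is performed by a solution.

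Other work takes the field equation into account. Damon [9] developed a theory of generic singularities of solutions. Adachi and Ishikawa [10] classified phase singularities of low codimension and decided which of them are realized by Helmholtz waves. Enciso, García-Ferrero and Peralta-Salas [11,12] used approximation theorems to realize prescribed motions of hot spots and prescribed vortex reconnections. These results concern stable or mildly degenerate configurations. A multiply charged world line imposes conditions at every instant and is generally destroyed by approximation. To our knowledge, no necessary and sufficient condition covering all charges and all numbers of world lines has been given.

In this paper we obtain such a condition. Section II states the classification and derives the restrictions. Section III constructs all allowed processes among singly charged cores, and Section IV constructs the remaining ones. Section V compares the result with Ref. [8]. Two ideas are taken over from the Helmholtz case in Ref. [10]: the field equation fixes the trace of the Hessian at a zero, and singular solutions can be built from Cauchy data on a line.

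## II. The Topological Charges of the Cores and Their Restrictions

We consider the system
$$
\partial_t u=F_1+D_u\nabla^2u,\qquad \partial_t v=F_2+D_v\nabla^2v
$$
in the plane $\mathbf r=(x,y)$, with $D_u,D_v>0$ and real-analytic reaction functions. As in Refs. [6,8], we fix the core concentrations $(u^*,v^*)$ and put $Z=(U,V)=(u-u^*,v-v^*)$. Then
$$
\partial_tZ=D\nabla^2Z+F(Z),\qquad D=\mathrm{diag}(D_u,D_v). \tag{1}
$$
Unless stated otherwise we assume
$$
F(0)\neq0. \tag{2}
$$
This says that $(u^*,v^*)$ is not a rest state of the kinetics. It is the usual situation in an excitable medium, where the phase is measured around a point inside the excitation loop.

A *core* is an isolated zero of $Z(\cdot,t)$. Its *charge* $W$ is the winding number of $Z$ around it.

We say that a *branch process* takes place at the origin of spacetime if, in a small cylinder around the origin, the zero set of $Z$ consists of the origin and a finite, nonempty family of disjoint *legs*. A leg is a continuous curve $\mathbf r(t)$ that tends to $0$ as $t\to0$. It is defined either for $t<0$ (incoming) or for $t>0$ (outgoing). The charge is constant along a leg, and as in Ref. [8] we take it to be nonzero. A leg of charge $\pm2$ is called *double*. The *type* of the process is the pair of unordered lists of incoming and outgoing charges, such as $(2)\to(1,1)$.

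**Theorem.** *A type occurs in a smooth solution of Eq. (1), defined near the branch point, if and only if the following three rules hold.*

- **(R1)** *The incoming and the outgoing charges have the same sum $Q$.*
- **(R2)** *Every charge is $\pm1$ or $\pm2$.*
- **(R3)** *If there is a double leg, then $|Q|\le2$.*

*It occurs in a real-analytic solution if and only if, in addition,*

- **(R4)** *the total number of double legs, incoming and outgoing, is even.*

*In a periodic medium, every branch process at a positive time obeys all four rules. Every type with charges $\pm1$ that obeys* (R1) *arises from suitable initial data, both in a periodic medium and in a smooth bounded domain with no-flux boundary.*

In this section we prove that the rules are necessary. Rule (R1) is the homotopy invariance of the winding number on a small fixed circle. The same argument shows that $Q$ is the charge of the zero of $Z(\cdot,0)$ at the origin. The next two rules rest on two lemmas.

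**Lemma 1.** *At a core of charge $W$, all spatial derivatives of $U$ and $V$ of order less than $|W|$ vanish.*

*Proof.* Suppose that one component, say $U$, has a nonzero derivative of order $m\ge1$. After a rotation, $\partial_y^mU\ne0$ near the core. By Rolle's theorem, $U$ has at most $m$ zeros on each short vertical segment. We can therefore enclose the core in a small rectangle, so narrow that $U\neq0$ on its horizontal sides. Then $U$ has at most $2m$ zeros on the boundary. A loop of winding number $W$ meets the line $U=0$ at least $2|W|$ times, so $|W|\le m$. ∎

**Lemma 2.** *The times at which some point satisfies $Z=0$, $\nabla Z=0$ and $\partial_tZ\ne0$ form a set of measure zero.*

*Proof.* Near such a point, the zero set of a component with nonzero time derivative is a smooth graph $t=T(\mathbf r)$. The points in question are critical points of $T$, so their times are critical values. Countably many such graphs suffice, and Sard's theorem applies to each. ∎

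Suppose that a leg has $|W|\ge3$. By Lemma 1, $\nabla Z$ and $\nabla^2Z$ vanish along it. Equation (1) then gives $\partial_tZ=F(0)\neq0$ along the leg for a whole interval of times. This contradicts Lemma 2 and proves (R2).

Suppose next that there is a double leg. Then $\nabla Z=0$ along it, and by Lemma 2, $\partial_tZ=0$ at almost all of its points. By continuity, $\partial_tZ=0$ at the branch point. Hence
$$
D\nabla^2Z=-F(0)\neq0
$$
at the branch point. Lemma 1, applied to the zero of $Z(\cdot,0)$, gives $|Q|\le2$. This proves (R3).

For (R4) we use the classical fact that a real-analytic curve has an even number of half-branches at each of its points [13]. If $Z$ is analytic, the half-branches of its zero set are the legs, so the total number of legs is even. By (R1), the number of legs of odd charge is even. The number of double legs is therefore even as well.

Finally, solutions in a periodic medium are jointly analytic in space and time for $t>0$. This follows from Angenent's parameter method [14]. The function $Z(\mathbf r+t\mathbf e,\mu t)$ solves a parabolic system that depends analytically on $(\mathbf e,\mu)$, with fixed initial data. It is therefore analytic in $(\mathbf e,\mu)$ near $(0,1)$. Evaluating it at a fixed point with $t>0$ gives the joint analyticity of $Z$.

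It remains to construct the allowed types. Exchanging $u$ and $v$ reverses all charges and preserves the rules, so from now on we assume $F_1(0)\neq0$.

## III. The Generation, Annihilation and Collision of Singly Charged Cores

Let $p_\pm$ be the numbers of incoming legs of charge $\pm1$, and $q_\pm$ the numbers of outgoing ones. Rule (R1) can be written as
$$
q_++p_-=q_-+p_+=:n\ge1. \tag{3}
$$
We realize every such type in a periodic or no-flux medium. In the periodic case the solution is analytic, which gives the analytic statement of the Theorem for these types.

**Prescribing a Taylor polynomial.** Let $Y$ be a pair of polynomials in $\mathbf r$ of degree at most $k$, with $Y(0)=0$. We first show that $Y$ is the Taylor polynomial of degree $k$, at a given interior point, of some solution at a positive time.

Take initial data $\chi\,(Y+\lambda)$. Here $\chi$ is a cutoff of small support that equals $1$ near the point, and $\lambda$ ranges over a small closed ball of polynomial pairs of degree at most $k$. The solutions exist on a common time interval, are smooth up to $t=0$, and depend continuously on $\lambda$.

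Write their Taylor polynomials at time $t$ as $Y+J_t(\lambda)$. Then $J_t(\lambda)\to\lambda$ uniformly as $t\to0$. For small $t>0$, the map $\lambda\mapsto\lambda-J_t(\lambda)$ sends the ball into itself. At a Brouwer fixed point, $J_t(\lambda)=0$, as required. We move this point and this time to the origin.

**Prescribing the surface $U=0$ and the values of $V$ on it.** A superscript $(d)$ will denote the homogeneous part of degree $d$ of a spatial Taylor series, taken at $t=0$ in the case of $Z$. Choose $U^{(1)}=U^{(2)}=0$. Then $\partial_tU=F_1(0)\neq0$ at the origin, and $U=0$ is a graph
$$
t=T(\mathbf r),\qquad T=O(|\mathbf r|^3).
$$
Put $w(\mathbf r)=V(\mathbf r,T(\mathbf r))$. The zero set of $Z$ is the part of the graph that lies over $w=0$.

By Eq. (1), the Taylor coefficient of $\mathbf r^\alpha t^\beta$ in $Z$ is determined by the $Z^{(j)}$ with $j\le|\alpha|+2\beta$. After the substitution $t=T$, this monomial contributes only to degrees at least $|\alpha|+3\beta$. Comparing terms of degree $d$ gives
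$$
F_1(0)\,T^{(d)}+U^{(d)}=\cdots,\qquad w^{(d)}-V^{(d)}-\partial_tV(0)\,T^{(d)}=\cdots, \tag{4}
$$
where the right-hand sides depend only on the $Z^{(j)}$ with $j<d$. The number $\partial_tV(0)$ depends only on $V^{(2)}$, and it enters only for $d\geq3$.

We can thus solve Eq. (4) successively for $U^{(d)}$ and $V^{(d)}$. Given any polynomials $\tau=O(|\mathbf r|^3)$ and $\omega=O(|\mathbf r|)$, there is a solution with
$$
T=\tau+O(|\mathbf r|^{k+1}),\qquad w=\omega+O(|\mathbf r|^{k+1}). \tag{5}
$$

**Choosing the legs.** In polar coordinates $(\rho,\theta)$, take
$$
\omega=\rho^n\sin n\theta,\qquad k=n+3.
$$
The polynomial $\omega$ vanishes on $n$ lines, whose halves are the rays $\theta_j=j\pi/n$, $0\le j<2n$.

For the $i$-th line, let $h_i$ be a product of $n-1$ linear forms vanishing on the other lines. Let $l_i$ be a linear form that does not vanish identically on the $i$-th line. Put
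$$
\tau=\sum_i\pm\,h_i\,l_i^{\,m_i},\qquad m_i\in\{3,4\}.
$$
Only the $i$-th term survives on the $i$-th line. By choosing its sign and the parity of $m_i$, we obtain any pair of signs on the two halves of that line. So on the $j$-th ray,
$$
\tau=A_j\rho^{\mu_j},\qquad \mu_j\in\{n+2,n+3\},
$$
and the signs of the $2n$ nonzero numbers $A_j$ can be chosen freely.

The function $w/\rho^n=\sin n\theta+O(\rho^4)$ is smooth in $(\rho,\theta)$. By the implicit function theorem, the set $w=0$ consists near the origin of $2n$ smooth curves $\theta=\theta_j+O(\rho^4)$. Along the $j$-th curve, $T$ is a smooth function of $\rho$ and
$$
T=A_j\rho^{\mu_j}+O(\rho^{n+4}).
$$
Hence $T$ is strictly monotone there. The curve is an outgoing leg if $A_j>0$ and an incoming leg if $A_j<0$.

On the graph we have $\nabla U=-\partial_tU\,\nabla T$ and $\nabla V=\nabla w-\partial_tV\,\nabla T$, so
$$
\det(\nabla U,\nabla V)=-\partial_tU\,\det(\nabla T,\nabla w).
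$$
Along the $j$-th curve, $\nabla w$ is a positive multiple of $(-1)^j$ times the outward tangent rotated by $\pi/2$. Thus $\det(\nabla T,\nabla w)$ has the sign of $(-1)^j\,dT/d\rho$. The zero is nondegenerate, with charge
$$
W_j=-(-1)^j\,\mathrm{sgn}\big(F_1(0)A_j\big). \tag{6}
$$

By Eq. (6), each of $n$ rays can be made either an outgoing leg of charge $+1$ or an incoming leg of charge $-1$. Each of the other $n$ rays can be made either an outgoing leg of charge $-1$ or an incoming leg of charge $+1$. Equation (3) is exactly the condition for the prescribed legs to be distributed in this way. This proves the Theorem for types without double legs.

## IV. Bifurcation of Doubly Charged Cores

A double leg requires $Z=0$ and $\nabla Z=0$ during an interval of time, so a finite Taylor polynomial no longer suffices. We place all legs in the plane $y=0$ and solve Eq. (1) in the $y$ direction.

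### A. Cauchy data on the plane $y=0$

Call a function $f(x,t)$ *admissible* if, near the origin,
$$
|\partial_x^i\partial_t^jf|\le C^{\,i+2j+1}(i+2j)!\qquad\text{for all }i,j.
$$
Analytic functions are admissible. So are the functions equal to $e^{-k/|t|}$, $k>0$, on one side of $t=0$ and to zero on the other, by Cauchy's estimate on a circle of radius $|t|/2$. Sums and products of admissible functions are admissible.

The following lemma is a version of Gevrey's classical sideways existence theorem [15]. We include the proof.

**Lemma 3.** *Let $Z_0,Z_1$ be admissible, with $Z_0(0,0)=0$. Then Eq. (1) has a smooth solution near the origin with $Z=Z_0$ and $\partial_yZ=Z_1$ on $y=0$. If the data are analytic, so is the solution.*

*Proof.* Write Eq. (1) as
$$
\partial_y^2Z=-\partial_x^2Z+D^{-1}\big(\partial_tZ-F(Z)\big). \tag{7}
$$
For analytic data the claim is the Cauchy-Kovalevskaya theorem. In general, Eq. (7) determines a formal series $\sum_n Z_n(x,t)y^n$.

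On a small closed rectangle $K$ around the origin, define
$$
[f](X)=\sum_{n\ge0}\frac{X^n}{n!}\max_{i+2j=n}\ \sup_K|\partial_x^i\partial_t^jf|,
$$
where for vectors we also maximize over the components. Let $\ll$ denote coefficientwise majorization. Then
$$
[\partial_xf]\ll[f]',\qquad[\partial_tf]\ll[f]'',\qquad[fg]\ll[f][g].
$$
The last relation follows from the Leibniz rule and $(1+s)^i(1+s^2)^j\ll(1+s)^{i+2j}$.

Let $G$ be the power series whose $k$-th coefficient is the sum of the absolute values of the Taylor coefficients of $F$ of degree $k$. Put $\mu=\max(1/D_u,1/D_v)$. Shrink $K$ until $[Z_0](0)$ lies in the disc of convergence of $G$. The Cauchy-Kovalevskaya theorem gives an analytic solution $M=\sum_n M_n(X)y^n$ of
$$
\partial_y^2M=(1+\mu)\,\partial_X^2M+\mu\,G(M),\qquad M_0=[Z_0],\quad M_1=[Z_1].
$$
By induction, $[Z_n]\ll M_n$ for all $n$. So the formal series converges, together with all its derivatives, for $(x,t)\in K$ and small $|y|$. ∎

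We now reduce the construction to a problem about two functions of $(x,t)$. Put $\sigma=x^2+t^2$.

**Lemma 4.** *Let $\varphi,\gamma$ be admissible, with $\varphi\le C\gamma^2$ near the origin. Suppose that the zero set of $\varphi$ consists of the origin and finitely many legs $x=x_i(t)$. Define*
$$
P=\mathrm{sgn}\,\gamma\ \ \text{where }\varphi>0,\qquad P=0\ \ \text{where }\varphi<0.
$$
*Then Eq. (1) has a solution whose zero set near the origin is $\{y=0,\ \varphi=0\}$. The charge of each leg is the jump of $P$ across it, from left to right. The solution is analytic if $\varphi$ and $\gamma$ are.*

*Proof.* Let $\kappa=-F_1(0)/(2D_u)$, and apply Lemma 3 with
$$
Z_0=\kappa\,(-\sigma^2\varphi,\,0),\qquad Z_1=\kappa\,(0,\,-\gamma).
$$
At the origin, $\partial_tU=\partial_x^2U=0$, so Eq. (7) gives $\partial_y^2U=2\kappa$. Therefore
$$
U/\kappa=y^2S-\sigma^2\varphi,\qquad V/\kappa=-y\,(\gamma+yR), \tag{8}
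$$
with smooth functions $S,R$ and $S(0)=1$. We work in a neighborhood where $S\ge1/2$ and $R$ is bounded.

At a point with $U/\kappa\le0$ and $y\ne0$, we have
$$
0<y^2\le2\sigma^2\varphi\le2C\sigma^2\gamma^2.
$$
For small $\sigma$ this gives $\gamma\neq0$ and $|yR|\le|\gamma|/2$, so $V\neq0$. Thus $Z/\kappa$ lies on the closed negative horizontal half-axis exactly when $y=0$ and $\varphi\ge0$. In particular, the zero set is as claimed.

Now run counterclockwise around a small rectangle enclosing one core. The image under $Z/\kappa$ can meet the negative half-axis only at the two boundary points with $y=0$, and it does so exactly when $\varphi>0$ there. These crossings are transversal, because $\partial_yV/\kappa=-\gamma\neq0$. The right-hand point contributes its value of $P$ to the winding number, and the left-hand point contributes minus its value of $P$. ∎

For example, take $\gamma=x$, with $\varphi=x^2$ for $t\le0$ and $\varphi=x^2-e^{-1/t}$ for $t>0$. This gives the splitting $(2)\to(1,1)$.

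### B. Arranging the charges along a line

Fix a type that has a double leg and obeys (R1)–(R3). Replacing $\gamma$ by $-\gamma$ reverses all charges, so we may assume $Q\in\{0,1,2\}$.

Let $a,b,c$ be real polynomials in one variable, with simple roots and no common roots. Suppose that $c>0$ at the far left and at every real root of $a$. For small $\eta>0$, put
$$
\varphi=a^2(cb^2-\eta),\qquad\gamma=\pm ab, \tag{9}
$$
with the sign chosen so that $\gamma<0$ at the far left. Then $\varphi\le|c|\gamma^2$, and $P$ starts from the value $-1$. Moving to the right, we meet three kinds of roots.

- At a root of $a$, $P$ changes to $-P$. This is one core of charge $\pm2$.
- Around a root of $b$ with $c>0$, there is a short interval where $\varphi<0$ and $\gamma$ changes sign. So $P$ passes through $0$ to $-P$, giving two cores of equal charge $\pm1$.
- Near a root of $c$, $P$ jumps to $0$ or from $0$. This is one core of charge $\pm1$.

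Roots of $b$ with $c<0$ produce no core. We record all other real roots, from left to right, as a *word* in the letters $a,b,c$.

Four *blocks* take $P$ from $-1$ back to $-1$. With their charges, they are
$$
aa:(2,-2),\qquad cc:(1,-1),
$$
$$
abab:(2,-1,-1,2,-1,-1),\qquad baba:(1,1,-2,1,1,-2).
$$

Take either of the two lists of charges and remove pairs $(2,-2)$ and $(1,-1)$ as long as possible. What remains is either $k\ge1$ charges $2$ together with $2k-Q$ charges $-1$, or $k\geq0$ charges $-2$ together with $2k+Q$ charges $1$. Now remove the charges of the two long blocks as long as possible. We are left with one of the following *residual words*.

| $Q$ | Even number of letters $a$ | Odd number of letters $a$ |
|---|---|---|
| 0 | empty word | $ab:(2,-1,-1)$; $\ ba:(1,1,-2)$ |
| 1 | $c:(1)$; $\ abac:(2,-1,-1,2,-1)$ | $ac:(2,-1)$; $\ bac:(1,1,-2,1)$ |
| 2 | $b:(1,1)$; $\ aba:(2,-1,-1,2)$ | $a:(2)$; $\ bab:(1,1,-2,1,1)$ |

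Each list is therefore represented by a word consisting of some blocks followed by a residual word. It remains to join the incoming word to the outgoing word at $t=0$.

### C. Smooth solutions

Choose polynomials in a variable $\xi$ that represent the two words. Let $\varphi^\pm(\xi)$ and $\gamma^\pm(\xi)$ be given by Eq. (9), where $-$ refers to the incoming side and $+$ to the outgoing side.

The polynomials $\varphi^+$ and $\varphi^-$ have the same sign at each end of the real line. If $Q=0$ or $2$, the same holds for $\gamma^+$ and $\gamma^-$. If $Q=1$, we arrange this by adding, if necessary, a root of $b$ at the far right, where $c<0$.

We can then multiply by positive constants and by powers of $1+\xi^2$ so that the $\varphi^\pm$ have a common leading term, of degree $n$, and the $\gamma^\pm$ have a common leading term, of degree $n'$. We can also require $n\ge2n'$. The inequality $\varphi\le|c|\gamma^2$ becomes
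$$
\varphi^\pm\le C(1+\xi^2)^{(n-2n')/2}(\gamma^\pm)^2. \tag{10}
$$

With $\varepsilon=e^{-1/|t|}$, define
$$
\varphi(x,t)=\varepsilon^{n}\varphi^\pm(x/\varepsilon),\qquad\gamma(x,t)=\varepsilon^{n'}\gamma^\pm(x/\varepsilon)\qquad\text{for }\pm t>0.
$$
These are polynomials in $x$. Their leading coefficients are constant, and the other coefficients are multiples of positive powers of $\varepsilon$ on each side of $t=0$. Hence they extend to admissible functions.

By Eq. (10), $\varphi\le C\gamma^2$ near the origin. Also, $\varphi(x,0)$ is a nonzero multiple of $x^n$, with $n\ge2$. Lemma 4 now gives a smooth solution of the prescribed type.

### D. Analytic solutions

Assume (R4) as well. Every block contains an even number of letters $a$, so the two residual words lie in the same cell of the table. We construct polynomials $a,b,c$ in $(x,t)$ that show the incoming word for small $t<0$ and the outgoing word for small $t>0$.

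We begin with the residual words. If they are equal, we take polynomials in $\xi$ that are independent of $t$ and have leading coefficients $\pm1$. If they differ, there are five cases, up to the substitution $t\to-t$.

| $t<0$ | $t>0$ | $a$ | $b$ | $c$ |
|---|---|---|---|---|
| $ab$ | $ba$ | $\xi$ | $\xi+t$ | $1$ |
| $c$ | $abac$ | $\xi^2-t$ | $\xi$ | $t-\xi^3$ |
| $ac$ | $bac$ | $\xi$ | $\xi+t$ | $t^2-\xi$ |
| $b$ | $aba$ | $\xi^2-t$ | $\xi$ | $1$ |
| $a$ | $bab$ | $\xi$ | $\xi^2-t$ | $1$ |

In the second and third rows, the root of $b$ lies in the region $c<0$ when $t<0$, and so does not appear in the word.

Replace each polynomial $f(\xi,t)$ by $t^{4\deg f}f(x/t^4,t)$, where the degree is taken in $\xi$. All roots in $x$ are now $O(t^4)$.

Next we insert the blocks. Number them $j=1,2,\dots$, and put
$$
E_j=(x+jt^2)^2\mp t^5,\qquad E_j'=(x+jt^2-t^4)^2\mp t^5.
$$
The upper sign is used for an outgoing block and the lower sign for an incoming one. On the chosen side of $t=0$, these polynomials have interlacing real roots near $x=-jt^2$, the leftmost being a root of $E_j$. On the other side they have no real roots. We proceed as follows.

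- For $aa$, multiply $a$ by $E_j$.
- For $cc$, multiply $c$ by $E_j$.
- For $abab$, multiply $a$ by $E_j$ and $b$ by $E_j'$.
- For $baba$, multiply $b$ by $E_j$ and $a$ by $E_j'$.

For small $t\neq0$, the blocks occupy disjoint intervals to the left of the residual word. We have obtained the required words on both sides.

Finally, let $\varphi$ and $\gamma$ be given by Eq. (9) with $\eta=\sigma^m$. We check that, for large $m$, the real zeros of $\varphi$ are those described in Sec. IV B.

For small $t\ne0$, the complex roots of $abc$ in $x$ are simple, of size $O(t^2)$, and at least $|t|^N$ apart for some $N$. Draw discs of radius $|t|^{N+1}$ around the roots of $cb^2$, and let $\nu$ be its degree in $x$. Outside these discs,
$$
|cb^2|\ge|t|^{\nu(N+1)}\ \ \text{for }|x|\le|t|,\qquad |cb^2|\ge|x/2|^\nu\ \ \text{for }|x|\ge|t|.
$$
Choose $2m>\nu(N+1)$. Then $|\sigma|^m<|cb^2|$ at all points of a small fixed disc $|x|\le\delta$ that lie outside the discs or on their boundaries.

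By Rouché's theorem, $cb^2-\sigma^m$ has one root in each disc belonging to $c$, two roots in each disc belonging to $b$, and no others in $|x|\le\delta$. Discs around nonreal roots miss the real axis. A real root of $c$ gives one simple real root.

At a real root of $b$, the function $cb^2-\sigma^m$ is negative, and at the ends of the real diameter it has the sign of $c$. If $c>0$, this gives two simple real roots. If $c<0$, the function is negative along the whole diameter. At real roots of $a$ it is positive.

At $t=0$ we have $cb^2-\sigma^m=\pm x^\nu-x^{2m}$, so $\varphi(x,0)$ vanishes only at $x=0$ in $|x|\le\delta$. Since $\varphi\le|c|\gamma^2$, Lemma 4 gives an analytic solution of the prescribed type. This completes the proof of the Theorem. ∎

## V. Application and Discussion

We now compare the classification with the processes and restrictions of Ref. [8].

First, conservation of charge is not sufficient. The processes $(3)\to(1,1,1)$, $(2,1)\to(2,1)$ and $(2,2)\to(2,2)$ conserve charge, but none of them occurs. Among singly charged cores, on the other hand, conservation is the only restriction. The rules refer to individual zeros of $Z$. They allow a pattern with three or more arms, but its charge cannot stay concentrated at one point for an interval of time.

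Second, the splitting of one world line into two, and the reverse merger, are limited to $(2)\to(1,1)$ and $(1)\to(2,-1)$, up to reversal of time and of all charges. Both occur in smooth solutions. Neither occurs in an analytic solution, and therefore neither occurs in a periodic medium. More elaborate processes, such as the complete annihilation of the six cores $(2,2,-1,-1,-1,-1)$ at one point, do occur in analytic solutions.

Third, there is no bound on the number of directions. The $2n$ legs of Sec. III have $2n$ different tangents. The velocities can also be finite. Apply Lemma 3 with
$$
Z_0=\Big(0,\ \prod_{j=1}^n(x-jt)\Big),\qquad Z_1=(1,0).
$$
Then $U=y\,(1+O(y))$, and the zero set consists of the $n$ world lines $x=jt$, $y=0$. For $n\ge2$ the Jacobian matrix has rank one at the origin, as assumed in Ref. [8]. The bound of four directions was derived there from a quadratic equation for the velocity, and for $n\ge3$ that quadratic vanishes identically.

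Fourth, the method covers the common models without inhibitor diffusion. Suppose that $D_v=0$ and $F_2(0)\neq0$. Then $\partial_tV\neq0$ at every core, so Lemmas 1 and 2 exclude all multiply charged legs. The construction of Sec. III still applies in a periodic medium, with $u$ and $v$ exchanged. For smooth solutions, the possible types are then exactly those with charges $\pm1$ that obey (R1).

Assumption (2) cannot be dropped. If $F(0)=0$, apply Lemma 3, whose proof does not use Eq. (2), with $Z_0=(x^m,0)$ and $Z_1=(0,mx^{m-1})$. Comparing spatial Taylor coefficients in Eq. (7) gives
$$
U+iV=(x+iy)^m+O(|\mathbf r|^{m+1})
$$
for all small $t$. So at a rest state, cores of any charge can persist.

Several questions are left open. We have not classified the processes at a rest state, or those involving legs of charge zero. The solutions of Sec. IV are local: they describe a small medium with prescribed time-dependent boundary concentrations. We do not know which types with double legs arise from initial data alone in a closed medium. Finally, the Theorem decides whether a process is possible and makes no claim about its stability.
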